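\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ev}{\operatorname{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\orc}{\mathrm{OR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bt}{\bar\theta}
\newcommand{\bS}{\bar\Sigma}

\newtheorem{theorem}{Theorem}[section]
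\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The Sharp Minimax Risk of Low-Rank Matrix Recovery\\ from General Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a restricted isometry condition, a matrix of rank $r$ can be recovered from noisy linear measurements with an error that is optimal up to a constant factor. This paper determines the constant. For every measurement operator whose condition number on matrices of rank $R$ is bounded, by a constant of any size, the minimax mean-squared error is $1+o(1)$ times the worst-case error of an oracle that knows the tangent space at the unknown matrix, as $r/R\to0$. For the prediction error, this is the number of degrees of freedom times the noise variance. The operator may be deterministic and need have no symmetry. The matrix need not be incoherent, well conditioned or above the noise level. In particular, the result covers denoising in arbitrarily correlated Gaussian noise with bounded condition number. We also show that the formula fails for some operators when $r/R$ stays bounded away from zero. The upper bound comes from a general result, proved with Stein's identity: in a large class of high-dimensional quadratic models, the Cram\'er--Rao bound is an \emph{upper} bound on the Bayes risk of every prior.
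\end{abstract}

\section{Introduction}\label{sec:intro}

An unknown $m\times n$ matrix $X$ of low rank is observed through noisy linear measurements,
\begin{equation}\label{eq:model}
 y=\cA X+w,\qquad w\sim\mathcal N(0,\tau^2I_N).
\end{equation}
The entries of $X$ lie in $\F=\R$ or $\C$, and the real-linear map $\cA:\F^{m\times n}\to\R^N$ and the noise level $\tau$ are known. We ask how small the error of an estimate of $X$ can be made.

When $\cA$ is the identity, the problem is invariant under rotations of the rows and columns, and it is enough to shrink the singular values of the data. Cand\`es, Sing-Long and Trzasko \cite{CST} computed Stein's unbiased risk estimate for such spectral estimators, so that the shrinkage can be tuned for the smallest risk. They closed by asking for a comparable framework for undersampled recovery. Indeed, $\cA$ is seldom the identity in magnetic resonance imaging (MRI), the application that motivated them: it contains coil sensitivities, a sampling pattern that changes from frame to frame, and the whitening of correlated noise. All symmetry is then lost, and there is no reason to expect the best estimator to be spectral. Our aim is to find the smallest risk that any method, however tuned, can guarantee in this situation.

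\subsection{The oracle risk}

Put $M=m+n$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix or linear map, and $\|\cdot\|_F$, $\|\cdot\|_*$ for the Frobenius and nuclear norms. Matrices carry the inner product $\real\tr(X^*Y)$. Our only assumption on the measurements is that, for an integer $R\le M$ and a number $K\ge1$,
\begin{equation}\label{eq:rip}
 \|X\|_F^2\le\|\cA X\|^2\le K\|X\|_F^2\qquad\text{whenever }\rank X\le R .
\end{equation}
Up to scaling, this is the restricted isometry property \cite{RFP,CP11}, except that $K$ need not be close to one. If \eqref{eq:rip} holds for all matrices, we take $R=M$.

The loss is $\|\cB(\hat X-X)\|^2$, where $\cB$ is a linear map obeying the upper bound in \eqref{eq:rip}. The two main choices are $\cB=\Id$, the mean-squared error, and $\cB=\cA$, the prediction error. The minimax risk is
\[
 \mathcal R_r=\inf_{\hat X}\ \sup_{\rank X\le r}\ \ev\|\cB(\hat X-X)\|^2 .
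\]

The matrices of rank $r\le\min(m,n)$ form a manifold of real dimension
\[
 d_r=\beta r(m+n-r),\qquad \beta=1\text{ if }\F=\R,\quad\beta=2\text{ if }\F=\C .
\]
Its tangent space at $X=UV^*$ is $T=\{U\Delta_1^*+\Delta_2V^*\}$, a linear space that contains $X$. An oracle that knew $T$ could run least squares on it. If $\cA_T$ and $\cB_T$ are the restrictions to $T$, the risk of this oracle is $\tau^2\orc(X)$, where
\begin{equation}\label{eq:oracle}
 \orc(X)=\tr\big[(\cA_T^*\cA_T)^{-1}\cB_T^*\cB_T\big].
\end{equation}
This benchmark appears in \cite{CP10}, and it is also the Cram\'er--Rao bound \cite{TN}. For the prediction error, $\orc(X)=d_r$.

\subsection{A minimax formula}

The oracle risk describes what is possible when all the singular values of $X$ are far above the noise, because the manifold is then flat at the scale of the error. It does not describe singular values of order $\tau\sqrt M$. For these, the singular vectors cannot be estimated consistently, and curvature contributes as much to the error as the linear term does. The worst-case risk could therefore exceed the oracle risk by a constant factor. For optimally tuned singular value thresholding of square matrices in white noise, the factor is three \cite{DG}. Our main result is that the best estimator loses nothing.

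\begin{theorem}\label{thm:main}
For every $K\ge1$ and $\varepsilon\in(0,1)$ there is $c=c(K,\varepsilon)>0$ with the following property. If $\cA$ obeys \eqref{eq:rip}, $\cB\in\{\Id,\cA\}$ and $1\le r\le\min(m,n,cR)$, then
\begin{equation}\label{eq:main}
 \tau^2\sup_{\rank X=r}\orc(X)\ \le\ \mathcal R_r\ \le\ (1+\varepsilon)\,\tau^2\sup_{\rank X=r}\orc(X).
\end{equation}
In particular, the minimax prediction error lies between $\tau^2d_r$ and $(1+\varepsilon)\tau^2d_r$.
\end{theorem}

The statement holds in finite samples, for any aspect ratio, and $r$ may grow linearly with the dimensions. All constants in the proof are polynomial in $K$ and $1/\varepsilon$, so one may take $c=(\varepsilon/2K)^{C_0}$ for a numerical constant $C_0$. The requirement that $r/R$ be small cannot be dropped.

\begin{theorem}\label{thm:converse}
There are numerical constants $c_0,K_0,n_0>0$ such that, for all $n\ge n_0$ and $1\le r\le c_0n$, some operator $\cA$ on $\R^{n\times n}$ obeys \eqref{eq:rip} with $K=K_0R/r$ for every $R\ge r$, and has minimax prediction error
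\[
 \mathcal R_r\ge1.005\,\tau^2d_r .
\]
\end{theorem}

Thus, at any fixed ratio $r/R$, there are arbitrarily large problems with bounded $K$ in which the oracle cannot be matched. For $\varepsilon<0.005$, the best value of $c(K,\varepsilon)$ is polynomially small in $K$.

\subsection{Extensions}

The upper bound is a special case of an oracle inequality which is local, does not use the rank, and allows $X$ to be only approximately of low rank. For $\rank Z\le r$ and $a>0$, let
\[
 \orc_r(Z;a)=\sup\{\orc(Z'):\ \rank Z'=r,\ \|Z'-Z\|\le a\}.
\]

\begin{theorem}\label{thm:oracle}
For every $K\ge1$ and $\varepsilon\in(0,1)$ there are $c,C_1>0$ with the following property. Let $\cA$ obey \eqref{eq:rip} and let $\cB$ obey its upper bound. Then there is one estimator $\hat X$ such that, for every $X\in\F^{m\times n}$, every $1\le r\le\min(m,n,cR)$ and every $Z$ of rank at most $r$,
\begin{equation}\label{eq:oracleineq}
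 \ev\|\cB(\hat X-Z)\|^2\le\tau^2\,\orc_r\big(Z;C_1\tau\sqrt M\big)+\varepsilon\,\tau^2rM+C_1\|\cA(X-Z)\|^2 .
\end{equation}
\end{theorem}

The mechanism is not specific to matrices. It rests on the fact that $UV^*$ is a \emph{quadratic} function of $(U,V)$. In a quadratic model, the Bayes risk splits into a linear term and a curvature term. Stein's identity shows that the linear term is below the Cram\'er--Rao bound, with a surplus, and the Cauchy--Schwarz inequality shows that the surplus pays for the curvature. Theorem~\ref{thm:general} makes this precise for an arbitrary prior.

The estimator is obtained from Bayes rules through the minimax theorem. We do not claim that it can be computed efficiently.

\subsection{Connections to earlier work}

The closest work is that of Cand\`es and Plan \cite{CP11}, who showed that nuclear-norm methods come within a constant factor of the minimax risk under a restricted isometry condition; see also \cite{RT}, and \cite{Zhang} for recent sharp isometry thresholds. These results do not identify the minimax constant. The oracle constant was attained in matrix completion in \cite{CFMY}, under random sampling, incoherence and a strong signal.

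For weak signals, sharp constants have relied on symmetry or on a prior. Optimal shrinkage in white noise at fixed rank is derived in \cite{SN,GD}. Donoho and Gavish \cite{DG} computed the minimax risk of singular value thresholding, and proved a lower bound for all estimators that is asymptotic to $\tau^2d_r$. Limiting Bayes risks are known for product priors in white noise \cite{LM}, for structured bilinear observations and groupwise noise levels \cite{Reeves,BR}, and for rotationally invariant priors under random measurements \cite{XMZK}. Such formulas do not yield Theorem~\ref{thm:main}, because a least favorable prior depends on $\cA$ and need have no structure. Theorem~\ref{thm:converse} is proved with a prior of this kind.

We borrow several tools. Revealing a little side information in order to weaken posterior correlations is the idea of pinning \cite{Montanari}, whose Gaussian form is developed in \cite{Eldan,EAM}. We remove the side information with the relation between mutual information and mean-squared error \cite{Duncan,GSV}. Our integrations by parts are Stein's \cite{Stein}, and the divergence term they produce plays the role of the Onsager correction in approximate message passing. The proof of Theorem~\ref{thm:converse} uses the familiar device of planting a solution in a random system of equations.

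\subsection{Content}

Section~\ref{sec:applications} applies the results to three measurement models. Section~\ref{sec:lowrank} deduces Theorems~\ref{thm:main} and~\ref{thm:oracle} from the general bound for quadratic models, and proves Theorem~\ref{thm:converse}. The general bound is proved in Section~\ref{sec:general}. Section~\ref{sec:discussion} lists what remains open.

\section{Applications to Denoising and Imaging}\label{sec:applications}

\subsubsection*{Example 1: Correlated and Heteroscedastic Noise}

Let $Y=X+W$, where $W$ is centered Gaussian with an arbitrary known covariance operator $\cC$ on $\F^{m\times n}$ whose spectrum lies in $[1/K,1]$. Whitening gives \eqref{eq:model} with $\cA=\cC^{-1/2}$, $\tau=1$ and $R=M$. For bounded $K$ and $r=o(m+n)$, we obtain
\[
 \inf_{\hat X}\sup_{\rank X\le r}\ev\|\cC^{-1/2}(\hat X-X)\|_F^2=(1+o(1))\,d_r,
\]
uniformly in $\cC$. The covariance need not factor over rows and columns. For instance, the entries may be independent with any pattern of variances in $[1/K,1]$. By Theorem~\ref{thm:converse}, the parameter count is wrong for some covariances of bounded condition number when $r$ is a small fixed fraction of $n$. The condition $r=o(m+n)$ is therefore the right one for this class.

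The special case $\cC=\Id$, together with the computation in \cite{DG}, gives the factor of three conjectured there between singular value thresholding and the best estimator of a general square matrix, as $r/n\to0$.

\subsubsection*{Example 2: Dynamic Parallel MRI}

Let the columns $x_1,\dots,x_n$ of $X\in\C^{m\times n}$ be the frames of an image series. Frame $j$ is observed as $y_j=E_jx_j+w_j$, where $E_j$ multiplies by the coil sensitivities, takes a subset of Fourier coefficients and whitens \cite{SENSE}. Each coil may be undersampled, and the subset may depend on $j$. If the singular values of all the $E_j$ lie in $[1,\sqrt K]$, with each $E_j$ injective, then \eqref{eq:rip} holds with $R=M$. When $r\ll m+n$, the smallest mean-squared error that a reconstruction can guarantee is thus, to first order, $\tau^2$ times the largest value of \eqref{eq:oracle}. Acquisition protocols can be compared through this quantity, without reference to an algorithm or a regularization parameter.

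\subsubsection*{Example 3: Compressive Measurements}

After scaling, $N$ Gaussian measurements obey \eqref{eq:rip} with high probability, with $K=2$ and $R$ of order $\min(N/M,M)$ \cite{CP11}. Random Pauli measurements do so up to logarithmic factors in $R$ \cite{Liu}. Theorem~\ref{thm:main} applies once $N/d_r$ is large, or polylogarithmically large in the second case, even if $N\ll mn$. It applies to each realization of $\cA$, so the guarantee also covers matrices that depend on the measurements.

\section{Risk Bounds for Low-Rank Recovery}\label{sec:lowrank}

We first state the general result on which the upper bound rests. A \emph{quadratic map} on $\R^p$ has the form
\[
 f(\theta)=f(0)+J(0)\theta+B(\theta,\theta),\qquad B(u,v)_\alpha=u^TA_\alpha v,
\]
with symmetric $p\times p$ matrices $A_\alpha$. Let $B_u$ be the matrix of $B(u,\cdot)$, and put
\[
 J(\theta)=J(0)+2B_\theta,\qquad\Gamma_f(\theta)=J(\theta)^TJ(\theta),\qquad A(z)=\sum_\alpha z_\alpha A_\alpha .
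\]
Thus $J$ is the Jacobian of $f$, and $\Gamma_f$ is the Fisher information in unit noise. We call $f$ \emph{$(L,\omega)$-regular} on a compact convex set $\Theta\subset\R^p$ if
\begin{itemize}
\item[(R1)] $\|\theta\|\le L\sqrt p$ and $\|J(\theta)\|\le L$ for all $\theta\in\Theta$;
\item[(R2)] $\ev\|B_g\|^4\le L^4$ for $g\sim\mathcal N(0,I_p)$;
\item[(R3)] $\|A(z)\|_F\le\omega\|z\|$ for all $z$.
\end{itemize}
For small $\omega$, (R3) says that the curvature of $f$ is spread over many directions. It does not say that the total curvature is small.

\begin{theorem}\label{thm:general}
For all $L\ge1$ and $\eta,\varepsilon\in(0,1]$ there is $\omega>0$ with the following property. Let $f$ and $h$ be $(L,\omega)$-regular on $\Theta$, let $\theta$ have any distribution on $\Theta$, and let
\[
 y=\big(f(\theta)+w,\ \sqrt\eta\,\theta+g\big),
\]
where $w$ and $g$ are standard Gaussian and $\theta,w,g$ are independent. Then
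\[
 \ev\big\|h(\theta)-\ev[h(\theta)\mid y]\big\|^2\le\sup_{u\in\Theta}\tr\Big[\Gamma_h(u)\big(\Gamma_f(u)+\tfrac\eta2I\big)^{-1}\Big]+\varepsilon p .
\]
\end{theorem}

The proof is deferred to Section~\ref{sec:general}. To apply the theorem, we need bounded quadratic coordinates for the unknown matrix, and we need to do without the extra observation $\sqrt\eta\,\theta+g$. By scaling, we take $\tau=1$ from now on.

\subsection{Local coordinates}

The following coordinates treat large, small and vanishing singular values together.

\begin{lemma}\label{lem:chart}
Let $r\le\min(m,n)$, $a>0$ and $X_0\in\F^{m\times n}$, and suppose that $\mathcal Z=\{Z:\rank Z\le r,\ \|Z-X_0\|\le a\}$ is not empty. There are $U_0\in\F^{m\times r}$, $V_0\in\F^{n\times r}$ and a positive diagonal matrix $D$, with $\|D\|\le1/a$ and $\|U_0D\|,\|V_0D\|\le1$, such that $\mathcal Z\subset\Phi(\Theta)$, where
\[
 \Phi(U,V)=(U_0+U)D(V_0+V)^*,\qquad\Theta=\{(U,V):\ \|U\|,\|V\|\le3a\}.
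\]
\end{lemma}

\begin{proof}
Work in singular bases of $X_0$. Let $S$ be the $k\times k$ diagonal block of singular values exceeding $2a$. Since $\sigma_{r+1}(X_0)\le a$, we have $k\le r$. Let $U_0$ and $V_0$ have $S$ as upper left block and zeros elsewhere, and let $D=\diag(S^{-1},a^{-1}I_{r-k})$.

Partition $Z\in\mathcal Z$ accordingly. The matrices $[Z_{11}-S,\ Z_{12}]$ and $Z_{21}$ have norm at most $a$, while $\|Z_{22}\|\le3a$ and $\|Z_{11}^{-1}\|\le1/a$. The Schur complement $Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}$ has rank at most $r-k$ and norm at most $4a$. It can therefore be written as $U_2V_2^*/a$, where $U_2,V_2$ have $r-k$ columns and norm at most $2a$. Also $\|Z_{11}^{-1}S\|=\|I-Z_{11}^{-1}(Z_{11}-S)\|\le2$. The matrices
\[
 U=\begin{bmatrix}0&0\\ Z_{21}Z_{11}^{-1}S&U_2\end{bmatrix},\qquad
 V=\begin{bmatrix}(Z_{11}-S)^*&0\\ Z_{12}^*&V_2\end{bmatrix}
\]
have norm at most $3a$, and multiplying out gives $\Phi(U,V)=Z$.
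\end{proof}

We identify $\theta=(U,V)$ with a vector in $\R^p$, where $p=\beta rM$.

\begin{lemma}\label{lem:regular}
In Lemma~\ref{lem:chart}, let $a=\Lambda\sqrt M$ with $\Lambda\ge1$, and assume $2r\le R$. For $v\ge1$, put $f=\cA\Phi/\sqrt v$ and $h=\cB\Phi$. Then $\|\theta\|^2\le18\Lambda^2rM$ on $\Theta$, and $f,h$ are $(L,\omega)$-regular with $L=C(\Lambda+\sqrt K)$ and $\omega^2=2Kr/R$, where $C$ is numerical. Moreover, for all $\gamma>0$ and $Z\in\Phi(\Theta)$,
\begin{equation}\label{eq:crchart}
 \sup_{\theta\in\Theta}\tr\big[\Gamma_h(\theta)(\Gamma_f(\theta)+\gamma I)^{-1}\big]\le v\,\orc_r(Z;30a).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\|\theta\|$ is immediate. We check regularity for $h$; the argument for $f$ is the same. The differential of $\Phi$ sends $\Delta=(\Delta_U,\Delta_V)$ to
\[
 \Delta_UD(V_0+V)^*+(U_0+U)D\Delta_V^* .
\]
This matrix has rank at most $2r$ and Frobenius norm at most $6\|\Delta\|$, which gives (R1). Likewise $\|B_\theta\|\le\sqrt K\max(\|U\|,\|V\|)/a$ for every $\theta\in\R^p$. Standard Gaussian $U$ and $V$ have $\ev\|U\|^4+\ev\|V\|^4\le CM^2$, which gives (R2).

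Any matrix is a sum of at most $\lceil M/R\rceil$ orthogonal matrices of rank at most $R$, orthogonality being in the Frobenius inner product. Hence $\|\cB\|^2\le2KM/R$. The matrix $A(z)$ represents the quadratic form $\ip{\cB^*z}{UDV^*}$, so
\[
 \|A(z)\|_F^2=\tfrac\beta2\|\cB^*z\|_F^2\|D\|_F^2\le\frac{2KM}R\cdot\frac rM\,\|z\|^2 .
\]
This is (R3).

For \eqref{eq:crchart}, by continuity and density it is enough to consider $\theta$ with $\rank\Phi(\theta)=r$. The differential $\Phi'$ then takes values in the tangent space $T$ at $\Phi(\theta)$. With $\mathcal Q=\cA_T^*\cA_T/v$, we have $\Phi'(\Phi'^*\mathcal Q\Phi'+\gamma I)^{-1}\Phi'^*\preceq\mathcal Q^{-1}$ on $T$. The trace is therefore at most $v\,\orc(\Phi(\theta))$. Finally, $\|\Phi(\theta)-\Phi(0)\|\le15a$ on $\Theta$, so $\|\Phi(\theta)-Z\|\le30a$.
\end{proof}

A preliminary estimate locates the unknown matrix in Frobenius norm, whereas Lemma~\ref{lem:chart} needs a center that is close in operator norm. The next lemma shows that little information separates the two.

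\begin{lemma}\label{lem:code}
For every random matrix $H$ and every $\Lambda>0$, there is a discrete function $\hat H$ of $H$ with $\|H-\hat H\|\le\Lambda\sqrt M$, whose entropy is at most $1+20\,\ev\|H\|_F^2/\Lambda^2$.
\end{lemma}

\begin{proof}
Put $a=\Lambda\sqrt M$, and fix $1/4$-nets of the unit spheres of $\F^m$ and $\F^n$. They can be chosen to give at most $9^{2M}$ pairs $(u,v)$, and $\max\real u^*Yv\ge\|Y\|/2$ for every $Y$ \cite{Vershynin}. Start from $Y=H$. While $\|Y\|>a$, choose a pair with $\real u^*Yv\ge a/2$ and subtract $(a/2)uv^*$ from $Y$. Each step lowers $\|Y\|_F^2$ by at least $a^2/4$, so there are $k\le4\|H\|_F^2/a^2$ steps. Let $\hat H$ be the sum of the subtracted terms. Giving weight $2^{-k-1}9^{-2Mk}$ to each list of $k$ pairs defines a subprobability. The entropy is therefore at most $\log2+(\log2+2M\log9)\ev k\le1+5M\ev k$.
\end{proof}

\subsection{The upper bound}

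\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $c\le1/2$ and $r_0=\min(m,n,\lfloor cR\rfloor)$. We may assume $r_0\ge1$, so that $M\ge1/c$. Take as parameter a triple $\pi=(r,Z,b)$ with $1\le r\le r_0$, $\rank Z\le r$ and $b\in\R^N$. The data have mean $x=\cA Z+b$, and the theorem concerns $b=\cA(X-Z)$. Let $\varphi(\pi)$ be the right side of \eqref{eq:oracleineq}, with $\|b\|^2$ in the last term.

\medskip\noindent\emph{Step 1: reduction to Bayes risks.}
It suffices to show that every finitely supported prior has Bayes risk at most $\ev\varphi(\pi)$. To see this, for $\rho>0$ let $\mathcal D(\pi,\rho)$ be the set of estimators of $\cB Z$, with values in the range of $\cB$, whose risk at $\pi$ is at most $\varphi(\pi)+\rho$. Since the loss is convex, the separating hyperplane theorem shows that finitely many of these sets always intersect. The set for $\pi=(1,0,0)$ is bounded in $L^2(\mathcal N(0,I_N))$. Within this space, all the sets are convex, and they are closed by Fatou's lemma. By weak compactness, they have a common element, which is the required estimator.

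Fix such a prior, and write $\bar d=\ev[rM]$ and $\bar b=\ev\|b\|^2$. The parameters $0<\nu\le\kappa\le1/4$, $\Lambda\ge1$ and $0<\eta\le1$ will be chosen in Step 6. Let $y_s=sx+W_s$ for $0\le s\le1$, where $W$ is a standard Brownian motion, and let $\cF_s$ be the filtration of this process. The endpoint $y_1$ has the law of $y$ and is sufficient, so the Bayes risk is unchanged if we observe the whole path.

\medskip\noindent\emph{Step 2: a pilot estimate.}
Write $y_\kappa/\kappa=x+w_1$, and let $\ell=\|\cA^*w_1\|$. The nets of Lemma~\ref{lem:code} and a union bound give $\mathbb P(\kappa\ell^2>CK(M+u))\le e^{-u}$ for $u\ge0$, with $C$ numerical. Hence $\psi=4CKM/\kappa$ satisfies $\ev(4\ell^2-\psi)_+\le4CK/\kappa$. As in \cite{BSW}, let $\tilde X$ minimize $\|y_\kappa/\kappa-\cA X\|^2+\psi\rank X$, here over $\rank X\le r_0$. With $H=Z-\tilde X$ and $k=\rank\tilde X$, comparison with $Z$ gives
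\[
 \|\cA H\|^2\le2\big(\|b\|+\ell\sqrt{k+r}\big)\|\cA H\|+\psi(r-k).
\]
It follows that $\frac12\|\cA H\|^2\le4\|b\|^2+2\psi r+2r_0(4\ell^2-\psi)_+$. Since $r_0\le M\le\bar d$,
\begin{equation}\label{eq:pilot}
 \ev\|H\|_F^2\le\cP:=\ev\|\cA H\|^2\le C'(K\bar d/\kappa+\bar b)
\end{equation}
for a numerical constant $C'$.

\medskip\noindent\emph{Step 3: side information.}
Take $\hat H$ from Lemma~\ref{lem:code}. Apply Lemma~\ref{lem:chart} with $X_0=\tilde X+\hat H$ and $a=\Lambda\sqrt M$, and write $Z=\Phi(\theta)$. The map $\Phi$ is determined by $(y_\kappa,r,\hat H)$. Next, put
\[
 y'=\frac{y_{1-\kappa}-y_\kappa}{1-2\kappa}=x+w',\qquad v=\frac{1-\nu}{1-2\kappa}\in[1,1+4\kappa].
\]
Let $w''\sim\mathcal N(0,\nu vI_N)$ and $g\sim\mathcal N(0,I_p)$ be fresh noise, and define
\[
 \tilde b=b+\nu w'+w'',\qquad\tilde\theta=\sqrt\eta\,\theta+g,\qquad\Xi=(r,\hat H,\tilde b,\tilde\theta).
\]
We bound the conditional mutual information $\cI=I(\Xi;\pi\mid\cF_{1-\kappa})$ by the chain rule. The entropy of $r$ is at most $\ev r\le c\bar d$, and that of $\hat H$ is at most $c\bar d+20\cP/\Lambda^2$. A signal $u$ observed in independent Gaussian noise of variance $s$ per coordinate carries information at most $\ev\|u\|^2/(2s)$. This applies to $\tilde\theta$. It also applies to $\tilde b$, which given $\cF_{1-\kappa}$ is equivalent to
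\[
 \tilde b-\nu y'+\nu\cA\tilde X=(1-\nu)b-\nu\cA H+w'' .
\]
Altogether,
\begin{equation}\label{eq:info}
 \cI\le2c\bar d+(20/\Lambda^2+\nu)\cP+9\eta\Lambda^2\bar d+\bar b/\nu .
\end{equation}

\medskip\noindent\emph{Step 4: the risk with side information.}
We have
\[
 y'-\tilde b=\cA\Phi(\theta)+\big((1-\nu)w'-w''\big).
\]
The noise here has covariance $vI_N$, and it is uncorrelated with $\nu w'+w''$. It is therefore independent of $(\pi,y_\kappa,\tilde b,g)$. Conditionally on $(y_\kappa,r,\hat H,\tilde b)$, the pair $((y'-\tilde b)/\sqrt v,\tilde\theta)$ is thus an observation of the form in Theorem~\ref{thm:general}, with $f$ and $h$ as in Lemma~\ref{lem:regular} and $\omega^2\le2Kc$.

Let $\cH_s$ be generated by $\cF_s$ and $\Xi$. If $c$ is small enough in terms of $K,\Lambda,\eta,\varepsilon$, we may apply Theorem~\ref{thm:general} with $\varepsilon/8$. By \eqref{eq:crchart} and the bounds $p\le2rM$ and $\orc\le2KrM$, for every $s\ge1-\kappa$,
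\begin{equation}\label{eq:withside}
 \ev\big\|\cB(Z-\ev[Z\mid\cH_s])\big\|^2\le\ev\,\orc_r(Z;30\Lambda\sqrt M)+(8K\kappa+\varepsilon/4)\bar d .
\end{equation}

\medskip\noindent\emph{Step 5: removing the side information.}
By Duncan's formula \cite{Duncan,GSV}, the information about $\pi$ in the increments of $y_s$ over $[1-\kappa,1]$, given $\cF_{1-\kappa}$, equals $\frac12\int_{1-\kappa}^1\ev\|x-\ev[x\mid\cF_s]\|^2\,ds$. The same holds with $\cH$ in place of $\cF$. Given $\pi$, the increments are independent of $\cH_{1-\kappa}$. The difference of the two informations is therefore the information between $\Xi$ and the increments given $\cF_{1-\kappa}$, and this is at most $\cI$. Consequently, for some $s\in[1-\kappa,1]$,
\[
 \ev\big\|\ev[x\mid\cH_s]-\ev[x\mid\cF_s]\big\|^2\le2\cI/\kappa .
\]
Let $Y=\ev[Z\mid\cH_s]-\ev[Z\mid\cF_s]$. Then $\ev\|\cA Y\|^2\le4\cI/\kappa+2\bar b$. We may replace $Z$ by $H$ in the definition of $Y$, and $\rank H\le2r_0$, so $\ev\|Y\|_*^2\le8r_0\cP$.

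Split the singular value decomposition of $Y$ into consecutive blocks $Y_0,Y_1,\dots$ of rank at most $R$, in decreasing order, as in \cite{RFP}. Then $\sum_{j\ge1}\|Y_j\|_F\le\|Y\|_*/\sqrt R$. By \eqref{eq:rip}, $\|Y_0\|_F\le\|\cA Y\|+\sqrt{K/R}\,\|Y\|_*$, and hence $\|\cB Y\|\le\sqrt K\|\cA Y\|+2K\|Y\|_*/\sqrt R$. We conclude that
\begin{equation}\label{eq:removal}
 \ev\|\cB Y\|^2\le8K\cI/\kappa+4K\bar b+64K^2c\,\cP .
\end{equation}

\medskip\noindent\emph{Step 6: choice of parameters.}
By orthogonality, the risk of $\ev[Z\mid\cF_s]$ is the sum of the left sides of \eqref{eq:withside} and \eqref{eq:removal}. Take $\kappa=\varepsilon/(32K)$. Next take $\Lambda$ large and $\nu$ small, then $\eta$ small, and finally $c$ small, all depending only on $K$ and $\varepsilon$. By \eqref{eq:pilot} and \eqref{eq:info}, the right side of \eqref{eq:removal} is then at most $\varepsilon\bar d/2+C_1\bar b$ for some $C_1=C_1(K,\varepsilon)\ge30\Lambda$. The Bayes risk is at most $\ev\varphi(\pi)$, as required.
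\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\cB\in\{\Id,\cA\}$ we have $\orc\ge d_r/K\ge rM/(2K)$. The upper bound follows from Theorem~\ref{thm:oracle} with $Z=X$ and with $\varepsilon/(2K)$ in place of $\varepsilon$.

The lower bound is classical. The parameter set is a cone, so the minimax risk from $k$ independent copies of $y$ is $\mathcal R_r/k$. Near a matrix $X$ of rank $r$ the model is a smooth parametric family, with Fisher information $\cA_T^*\cA_T$ at $X$. The local asymptotic minimax theorem \cite[Theorem 8.11]{vdV} says that the limit inferior of $k$ times the minimax risk is at least the Cram\'er--Rao bound at $X$. Hence $\mathcal R_r\ge\orc(X)$.
\end{proof}

\subsection{Failure at larger ranks}

The operator in Theorem~\ref{thm:converse} takes about $d_r$ random measurements very accurately. The prior is concentrated near the kernel of these measurements, where they leave many candidates unresolved.

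\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $k=n-r$ and $p=2kr$. Let $\theta=(U,V)\in\R^{k\times r}\times\R^{k\times r}$ be standard Gaussian, and put
\[
 X(\theta)=\begin{bmatrix}\sqrt k\,I_r&V^T\\ U&UV^T/\sqrt k\end{bmatrix},\qquad x=x(\theta)=X(\theta)-X(0).
\]
Then $\rank X(\theta)=r$ and $\ev\|x\|_F^2=3p/2$. Let $\cG_0:\R^{n\times n}\to\R^p$ have independent $\mathcal N(0,1/p)$ entries, independent of $\theta$. Let $\Pi$ multiply the direction of $x$ by $\lambda=1/10$ and fix its orthogonal complement. Define
\[
 \cG=\cG_0\Pi,\qquad\cA=(10^3\,\cG,\ \Id).
\]
By Chevet's inequality and Gaussian concentration \cite{Vershynin}, with probability at least $1-e^{-p}$ we have $\|\cG_0Y\|\le5\|Y\|_F$ for all $Y$ of rank at most $2r$. Since $\rank x\le2r$, this implies the event
\[
 \mathcal E=\{\|\cG Y\|\le10\|Y\|_F\text{ whenever }\rank Y\le r\}.
\]
On $\mathcal E$, splitting a matrix into blocks of rank $r$ gives \eqref{eq:rip} with $K=K_0R/r$ for all $R\ge r$.

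Let $y_s=\sqrt s\,\cA x+w$ and $I(s)=I(\theta;y_s\mid\cG)$. We compare $s_1=10^{-2}$ with $s_2=10^8$. Since $\ev\|\cG x\|^2=\frac32\lambda^2p$, the Gaussian capacity bound gives
\begin{equation}\label{eq:I1}
 I(s_1)\le\frac p2\Big[\log\big(1+\tfrac32\,10^6\lambda^2s_1\big)+\tfrac32s_1\Big]\le\frac p2\Big[\log\big(\tfrac32\,10^6\lambda^2s_1\big)+0.022\Big].
\end{equation}
At $s_2$ we use $I(s_2)=I(\theta;y_{s_2},\cG)-I(\theta;\cG)$. Comparing the law of $\cG$ given $\theta$ with that of $\cG_0$,
\begin{equation}\label{eq:plant}
 I(\theta;\cG)\le\frac p2\big(\lambda^2-1-\log\lambda^2\big).
\end{equation}

The observation $y_{s_2}$ contains a block $u=\sqrt{s_2}\,\theta+g$. Let $\mu=\ev[\theta\mid u]$ and $\Delta=\theta-\mu\sim\mathcal N(0,I/(1+s_2))$. Expand $x(\theta)=x(\mu)+J\Delta+q$, where $J$ is the Jacobian at $\mu$ and $\ev\|q\|_F^2=p/(2(1+s_2)^2)$. The $p\times p$ matrix $P=10^3\sqrt{s_2}\,\cG J$ is almost surely invertible, and it is a function of $(y_{s_2},\cG)$. From the first block of $y_{s_2}$ we can compute $P\Delta+w+10^3\sqrt{s_2}\,\cG q$. This estimates $P\Delta$ with mean-squared error at most $1.005\,p$. Since Gaussians maximize entropy,
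\begin{equation}\label{eq:I2}
 I(\theta;y_{s_2},\cG)\ge\ev\log|\det P|-0.005\,\frac p2 .
\end{equation}

Given $(\theta,u)$, the rows of $\cG J$ are independent $\mathcal N(0,J^T\Pi^2J/p)$ vectors. Also $\det(J^T\Pi^2J)\ge\lambda^2\det(J^TJ)$, and $\sum_{j\le p}\ev\log(\chi^2_j/p)=-p+O(\log p)$. Therefore
\[
 2\,\ev\log|\det P|\ge p\log(10^6s_2)-p+\ev\log\det(J^TJ)-O(\log p).
\]
Write $\mu=(\mu_U,\mu_V)$. For $e=(e_U,e_V)$,
\[
 \|Je\|_F^2=\|e\|^2+\|e_U\mu_V^T+\mu_Ue_V^T\|_F^2/k .
\]
On the subspace $\mu_U^Te_U=0$, of codimension $r^2$, the two summands in the last norm are orthogonal. Thus $J^TJ\succeq I$, and all but $r^2$ of its eigenvalues are at least $1+\min(\sigma_r(\mu_U),\sigma_r(\mu_V))^2/k$. By the standard bound on the least singular value of a tall Gaussian matrix \cite{Vershynin}, $\ev\log\det(J^TJ)\ge p(\log2-0.01)$ if $c_0$ is small and $n_0$ is large.

Combining this with \eqref{eq:I1}--\eqref{eq:I2}, and enlarging $n_0$,
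\[
 I(s_2)-I(s_1)\ge\frac p2\Big[\log\frac{s_2}{s_1}+\log\frac43-0.047\Big]-O(\log p)\ge1.01\,\frac p2\log\frac{s_2}{s_1}.
\]
By the I--MMSE relation \cite{GSV}, $2sI'(s)$ is the Bayes prediction error in unit noise for the matrix $\sqrt s\,X(\theta)$, when $\cG$ is known. For some $s$ it is at least $1.01\,p$. Given $\cG$, this Bayes error never exceeds $p+n^2$, the risk of the raw data, so the complement of $\mathcal E$ contributes at most $(p+n^2)e^{-p}$. Some $\cG$ in $\mathcal E$ therefore has Bayes error at least $1.009\,p$, for a prior supported on matrices of rank $r$. Since $p\ge(1-c_0)d_r$, the theorem follows.
\end{proof}

\section{Quadratic Models: A General Risk Bound}\label{sec:general}

This section proves Theorem~\ref{thm:general}. Assume $\omega\le1$, and put $t=\sqrt\omega$. The letter $C$ denotes constants bounded by a polynomial in $L$, $1/\eta$ and $1/\varepsilon$. We write $o(p)$ for any quantity of absolute value at most $C\omega^{c'}p$, with $c'>0$ numerical. A random matrix is \emph{bounded} if its operator norm is at most $C$, and $Y\approx Y'$ means $\ev\|Y-Y'\|_F^2=o(p)$.

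For a regular quadratic map, define $\cS(P)=\sum_\alpha A_\alpha PA_\alpha$. This operator is self-adjoint and preserves positive semidefiniteness, and $\cS(uu^T)=B_u^TB_u$. If $\delta$ is a difference of two points of $\Theta$, then $2B_\delta$ is a difference of two Jacobians. Conditions (R1)--(R3) therefore give
\begin{equation}\label{eq:basic}
 \|B_\delta\|\le L,\qquad\|B(\delta,\delta)\|\le2L^2\sqrt p,\qquad\cS(I)\preceq L^2I,\qquad\sum_\alpha\big(\tr A_\alpha P\big)^2\le\omega^2\|P\|_F^2 .
\end{equation}
Subscripts $f$ and $h$ indicate the map when necessary.

\subsection{Decoupling}

The first observation is that the Fisher information at a point can be read from a very noisy copy of that point.

\begin{lemma}\label{lem:copy}
Let $u$ be a random point of $\Theta$, let $g$ be an independent standard Gaussian vector, and let $0<s\le1$. For a regular quadratic map,
\[
 \ev\big\|\Gamma(u)-\ev[\Gamma(u)\mid\sqrt s\,u+g]\big\|_F^2\le C\omega^2p/s^2 .
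\]
\end{lemma}

\begin{proof}
The estimate $\Gamma(u+g/\sqrt s)-4\cS(I)/s$ of $\Gamma(u)$ has error
\[
 \frac2{\sqrt s}\big(J^TB_g+B_g^TJ\big)+\frac4s\big(B_g^TB_g-\cS(I)\big),\qquad J=J(u).
\]
The columns of $B_g^TJ$ are $A(J_k)g$, where $J_k$ are the columns of $J$. Hence $\ev\|B_g^TJ\|_F^2\le\omega^2L^2p$. The $(k,l)$ entry of $B_g^TB_g$ is $g^T\cS(e_ke_l^T)g$, so
\[
 \ev\|B_g^TB_g-\cS(I)\|_F^2\le2\sum_{k,l}\|\cS(e_ke_l^T)\|_F^2=2\sum_{\alpha,\alpha'}\ip{A_\alpha}{A_{\alpha'}}^2\le2\omega^2L^2p .
\]
The last step holds because the Gram matrix of the $A_\alpha$ has norm at most $\omega^2$ and trace $\tr\cS(I)$.
\end{proof}

Next, we choose a strength of the side observation at which the posterior is stable. Let $y_\gamma=(f(\theta)+w,\sqrt\gamma\,\theta+g)$, $\phi=(\theta,f(\theta))$, and $\mathsf m(\gamma)=\ev\|\phi-\ev[\phi\mid y_\gamma]\|^2$. This function is nonincreasing, and $\mathsf m(0)\le Cp$. When the side observations are realized along one Brownian path, $\ev[\phi\mid y_\gamma]$ is a martingale with diffusion matrix $\cov(\phi,\theta\mid y_\gamma)$; this is the filtering equation behind \cite{Eldan,EAM}. Thus $-\mathsf m'(\gamma)=\ev\|\cov(\phi,\theta\mid y_\gamma)\|_F^2$. Since
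\[
 \int_{\eta/2}^\eta\Big(-\mathsf m'(\gamma)+\frac{\mathsf m(\gamma)-\mathsf m(\gamma+t)}t\Big)d\gamma\le2\,\mathsf m(0),
\]
the integrand is at most $Cp$ for some $\gamma\in[\eta/2,\eta]$. Fix this $\gamma$. It suffices to bound the Bayes risk given $y_\gamma$.

From now on, we append $\sqrt\gamma\,\theta$ to $f(\theta)$ and $g$ to $w$, and write $y=f(\theta)+w$. The new map is $(L+1,\omega)$-regular, and $\Gamma_f\succeq\gamma I$. Put
\[
 \bt=\ev[\theta\mid y]\in\Theta,\qquad\delta=\theta-\bt,\qquad\Sigma=\cov(\theta\mid y),\qquad G=\cov(\theta,f(\theta)\mid y).
\]
The matrix $G$ is the Jacobian of $y\mapsto\bt$. As $\Theta$ is compact, all derivatives of $\bt$ are bounded functions of $y$, which justifies the integrations by parts below. If $y^+=\sqrt t\,\theta+g^+$ with fresh Gaussian noise, the choice of $\gamma$ gives
\begin{equation}\label{eq:stable}
 \ev\|\Sigma\|_F^2+\ev\|G\|_F^2\le Cp,\qquad\ev\big\|\ev[\phi\mid y,y^+]-\ev[\phi\mid y]\big\|^2\le Ctp .
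\end{equation}

Let $\theta'$ be a draw from the posterior, independent of $\theta$ given $y$. With fresh standard Gaussian vectors $g_1,g_2$, define a noisy summary of the data,
\[
 \zeta=(\zeta_1,\zeta_2)=\big(\sqrt t\,\bt+g_1,\ \sqrt t\,\theta'+g_2\big).
\]
Given $y$, it is independent of $\theta$. We shall work with the following functions of $\zeta$:
\[
 \mu=\ev[\bt\mid\zeta],\quad Q=\cov(\bt\mid\zeta),\quad\bS=\ev[\Sigma\mid\zeta],\quad F=\ev[\Gamma_f(\bt)\mid\zeta],\quad W_0=\ev[\Gamma_h(\bt)\mid\zeta].
\]
The matrices $F$, $F^{-1}$ and $W_0$ are bounded. Since $J_h$ is affine,
\begin{equation}\label{eq:W0}
 W_0=\Gamma_h(\mu)+4\cS_h(Q)\succeq4\cS_h(Q).
\end{equation}

\begin{lemma}\label{lem:summary}
We have $\Gamma_f(\bt)\approx F$, $\Gamma_h(\bt)\approx W_0$ and $\cS_h(\Sigma)\approx\cS_h(\bS)$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:copy} with $u=\bt$ and $s=t$. For the third, note that
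\[
 4\cS_h(\Sigma)=\ev[\Gamma_h(\theta')\mid y]-\Gamma_h(\bt).
\]
The pair $(\theta',y)$ has the law of $(\theta,y)$, so Lemma~\ref{lem:copy} with $s=\gamma$ gives $\ev[\Gamma_h(\theta')\mid y]\approx\Gamma_h(\theta')$. With $s=t$, it gives $\Gamma_h(\theta')\approx\ev[\Gamma_h(\theta')\mid\zeta]$. Thus $\cS_h(\Sigma)$ is close to a function of $\zeta$, and hence to its conditional expectation $\cS_h(\bS)$.
\end{proof}

The next lemma says that terms linear in $\delta$ are nearly uncorrelated with terms quadratic in $\delta$.

\begin{lemma}\label{lem:leak}
Let $B$ be $B_f$ or $B_h$. If the matrix $P$ is a function of $(y,\zeta)$ with $\ev\|P\|^4\le C$, then $\ev\ip{P\delta}{B(\delta,\delta)}=o(p)$.
\end{lemma}

\begin{proof}
Let $\Psi=P^TB(\delta,\delta)$, so that $\ev\|\Psi\|^2\le Cp$. Its coordinates are $\Psi_k=\delta^TA(P_k)\delta$, where $P_k$ are the columns of $P$. The vector $\delta^+=\delta+g^+/\sqrt t$ is a function of $(y,y^+)$. Define
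\[
 \Psi^+_k=(\delta^+)^TA(P_k)\delta^+-\tr A(P_k)/t,\qquad\Omega=\sum_kA(P_k)^2 .
\]
Integrating over $g^+$, and then over $\theta$ given $(y,\zeta)$,
\[
 \ev\|\Psi^+-\Psi\|^2=\frac4t\,\ev\ip\Omega\Sigma+\frac2{t^2}\,\ev\tr\Omega .
\]
By (R3), $\tr\Omega\le\omega^2p\|P\|^2$. For a unit vector $u$,
\[
 u^T\Omega u=\|B_u^TP\|_F^2\le\|P\|^2\,u^T\cS(I)u\le L^2\|P\|^2 .
\]
Hence $\ev\|\Omega\|_F^2\le C\omega^2p$, and \eqref{eq:stable} gives $\ev\|\Psi^+-\Psi\|^2\le C(\omega/t+\omega^2/t^2)p=o(p)$.

Finally, $\Psi^+$ is a function of $(y,y^+,\zeta)$, and $\zeta$ is independent of $(\theta,y^+)$ given $y$. Therefore
\[
 \ev\ip\delta\Psi=\ev\ip\delta{\Psi-\Psi^+}+\ev\big\langle\ev[\delta\mid y,y^+],\Psi^+\big\rangle .
\]
Both terms are $o(p)$ by the Cauchy--Schwarz inequality, using \eqref{eq:stable} for the second.
\end{proof}

\subsection{A formula for the risk}

We now split the risk of $h(\bt)$ into a linear term and a curvature term.

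\begin{lemma}\label{lem:risk}
$\ev\|h(\theta)-h(\bt)\|^2=\ev\ip{W_0}{\bS}+2\,\ev\ip{\bS}{\cS_h(\bS)}+o(p)$.
\end{lemma}

\begin{proof}
We drop the subscript $h$. Since $h(\theta)-h(\bt)=J(\bt)\delta+B(\delta,\delta)$, Lemma~\ref{lem:leak} shows that the risk is
\[
 \ev\ip{\Gamma(\bt)}\Sigma+\ev\|B(\delta,\delta)\|^2+o(p).
\]
Let $v(\delta)=\sum_\alpha(\delta^TA_\alpha\delta)A_\alpha\delta$. Its Jacobian is $\sum_\alpha(\delta^TA_\alpha\delta)A_\alpha+2\cS(\delta\delta^T)$. The Jacobian of $\delta$ with respect to the noise $g$ in the side observation is $-\sqrt\gamma\,\Sigma$. Stein's identity therefore gives
\[
 -\frac1{\sqrt\gamma}\,\ev\ip g{v(\delta)}=\ev\sum_\alpha(\tr A_\alpha\Sigma)^2+2\,\ev\ip\Sigma{\cS(\Sigma)}.
\]
The first term on the right is $o(p)$ by \eqref{eq:basic} and \eqref{eq:stable}. The vector $u=\delta+g/\sqrt\gamma$ is a function of $y$, and $\ev\|B_u\|^4\le C$ by (R2) and \eqref{eq:basic}. By Lemma~\ref{lem:leak}, $\ev\ip u{v(\delta)}=\ev\ip{B_u\delta}{B(\delta,\delta)}=o(p)$. Adding the two relations,
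\[
 \ev\|B(\delta,\delta)\|^2=\ev\ip\delta{v(\delta)}=2\,\ev\ip\Sigma{\cS(\Sigma)}+o(p).
\]
By Lemma~\ref{lem:summary} and \eqref{eq:stable}, we may replace $\Gamma(\bt)$ by $W_0$ and $\cS(\Sigma)$ by $\cS(\bS)$ at a cost $o(p)$. Conditioning on $\zeta$ then replaces the remaining $\Sigma$ by $\bS$.
\end{proof}

\subsection{An information inequality}

In this subsection, $A_\alpha$ and $B$ refer to $f$. Let $\bar J=J_f(\bt)$, with rows $j_\alpha^T$, and let $\partial_\alpha=\partial/\partial y_\alpha$. If $G_\alpha$ are the columns of $G$, then $\partial_{\alpha'}j_\alpha=2A_\alpha G_{\alpha'}$. Define
\[
 \xi=\sum_\alpha(w_\alpha-\partial_\alpha)j_\alpha .
\]
This is the noise part of the score at $\bt$, minus the divergence that accounts for the dependence of $\bt$ on the noise. It behaves like the score of a linear model with information $F$.

\begin{lemma}\label{lem:score}
If the $p\times p$ matrix $P$ is a bounded function of $\zeta$, then
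\begin{align}
 \ev\ip\xi{P(\theta-\mu)}&=o(p),\label{eq:sa}\\
 \ev\ip\xi{P(\bt-\mu)}&=\ev\tr(P\bS F)+o(p),\label{eq:sb}\\
 \ev\ip\xi{P\xi}&=\ev\tr(PF)+o(p).\label{eq:sc}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma$ be the gradient in $y$ of the log-density of $\zeta$ given $y$. Differentiating the densities of $\zeta_1$ and $\zeta_2$ gives
\[
 \sigma=\sqrt t\,G^Tg_1+\ev[f(\theta')\mid y,\zeta_2]-\ev[f(\theta')\mid y],
\]
so $\ev\|\sigma\|^2\le Ctp$ by \eqref{eq:stable}. For a smooth field $z(\theta,y,\zeta)$, integration by parts in $w$, with $\theta$ and $\zeta$ fixed, yields
\begin{equation}\label{eq:stein}
 \ev\sum_\alpha(w_\alpha-\partial_\alpha)z_\alpha=\ev\ip\sigma z .
\end{equation}
With $z=\bar Jv$, this becomes
\begin{equation}\label{eq:stein2}
 \ev\ip\xi v=\ev\sum_\alpha j_\alpha^T\partial_\alpha v+\ev\ip\sigma{\bar Jv}.
\end{equation}
The last term is $o(p)$ whenever $\ev\|v\|^2\le Cp$. Taking $v=P(\theta-\mu)$, whose derivatives vanish, proves \eqref{eq:sa}.

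For $v=P(\bt-\mu)$ we have $\partial_\alpha v=PG_\alpha$. Since $G=\ev[\delta(\bar J\delta+B(\delta,\delta))^T\mid y,\zeta]$,
\[
 \ev\sum_\alpha j_\alpha^TPG_\alpha=\ev\tr\big(P\Sigma\Gamma_f(\bt)\big)+\ev\ip{\bar JP\delta}{B(\delta,\delta)}.
\]
Now \eqref{eq:sb} follows from Lemmas~\ref{lem:summary} and~\ref{lem:leak}.

For $v=P\xi$, use $\partial_{\alpha'}\xi=j_{\alpha'}+\sum_\alpha(w_\alpha-\partial_\alpha)\partial_{\alpha'}j_\alpha$. Put
\[
 z_\alpha=\sum_{\alpha'}j_{\alpha'}^TP\,\partial_{\alpha'}j_\alpha=2\tr(A_\alpha G\bar JP).
\]
The product rule gives
\[
 \sum_{\alpha'}j_{\alpha'}^TP\,\partial_{\alpha'}\xi=\tr\big(P\Gamma_f(\bt)\big)+\sum_\alpha(w_\alpha-\partial_\alpha)z_\alpha+4\sum_{\alpha,\alpha'}\ip{A_{\alpha'}G_\alpha}{PA_\alpha G_{\alpha'}}.
\]
By \eqref{eq:basic}, $\|z\|\le C\omega\|G\|_F$, so the second term has expectation $o(p)$ by \eqref{eq:stein}. Let $G^i$ be the rows of $G$. The double sum in the third term equals $\sum_{i,k}\ip{A(G^k)e_i}{PA(G^i)e_k}$. Its absolute value is at most $\|P\|\sum_i\|A(G^i)\|_F^2\le C\omega^2\|G\|_F^2$. Therefore
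\[
 \ev\ip\xi{P\xi}=\ev\tr(PF)+o(p)+\ev\ip\sigma{\bar JP\xi}.
\]
Since $\ev\|\xi\|^2$ is finite, the case $P=I$ and the Cauchy--Schwarz inequality give $\ev\|\xi\|^2\le Cp$. The last term is then $o(p)$, which proves \eqref{eq:sc}.
\end{proof}

\begin{lemma}\label{lem:master}
If $W\succeq0$ and $T$ are bounded functions of $\zeta$, then
\begin{equation}\label{eq:master}
 \ev\tr\big[W(\bS+2T\bS-TQT^T)\big]\le\ev\tr(WF^{-1})+o(p).
\end{equation}
\end{lemma}

\begin{proof}
Expand
\[
 0\le\ev\big\|W^{1/2}\big(F^{-1}\xi+\delta-T(\bt-\mu)\big)\big\|^2 .
\]
Up to $o(p)$, the three squares contribute $\ev\tr(WF^{-1})$, $\ev\tr(W\bS)$ and $\ev\tr(WTQT^T)$. The cross term between $\delta$ and $\bt-\mu$ vanishes, since $\ev[\delta\mid y,\zeta]=0$. Write $\delta=(\theta-\mu)-(\bt-\mu)$. By \eqref{eq:sa} and \eqref{eq:sb}, the two cross terms with $\xi$ contribute $-2\ev\tr(W\bS)$ and $-2\ev\tr(WT\bS)$, again up to $o(p)$.
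\end{proof}

\subsection{Absorbing the curvature}

With $T=0$, \eqref{eq:master} bounds the linear term in Lemma~\ref{lem:risk} by the Cram\'er--Rao quantity. A better choice of $T$ also covers the curvature term.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First apply \eqref{eq:master} with $T=0$, taking for $W$ the projection on the eigenvectors of $\bS$ with eigenvalue above $1/\gamma$. Let $\bS_0=\min(\bS,1/\gamma)$ be the spectral truncation. Since $F^{-1}\preceq I/\gamma$, we obtain
\begin{equation}\label{eq:trunc}
 \ev\tr(\bS-\bS_0)=o(p).
\end{equation}
Now let $\lambda=\varepsilon\eta/(16L^2)$ and $Q_\lambda=Q+\lambda I$, and apply \eqref{eq:master} with
\[
 T=\bS_0Q_\lambda^{-1},\qquad W=W_0+4\lambda L^2I .
\]
We have $TQT^T\preceq T\bS_0=\bS_0Q_\lambda^{-1}\bS_0$, and \eqref{eq:trunc} allows us to replace $T\bS$ by $T\bS_0$. Since $4\lambda L^2/\gamma\le\varepsilon/2$,
\begin{equation}\label{eq:surplus}
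 \ev\ip{W_0}\bS+\ev\ip W{\bS_0Q_\lambda^{-1}\bS_0}\le\ev\tr(W_0F^{-1})+\varepsilon p/2+o(p).
\end{equation}

By \eqref{eq:W0} and \eqref{eq:basic}, $W\succeq4\cS_h(Q_\lambda)$. Let $A_\alpha$ now be the matrices of $h$, and put $Y_\alpha=Q_\lambda^{1/2}A_\alpha\bS_0Q_\lambda^{-1/2}$. The Cauchy--Schwarz inequality $\tr(Y_\alpha^2)\le\|Y_\alpha\|_F^2$ gives
\[
 \ip W{\bS_0Q_\lambda^{-1}\bS_0}\ge4\sum_\alpha\|Y_\alpha\|_F^2\ge4\sum_\alpha\tr(Y_\alpha^2)=4\ip{\bS_0}{\cS_h(\bS_0)}.
\]
Moreover, $\cS_h(\bS_0)\preceq\cS_h(\bS)=\ev[B_\delta^TB_\delta\mid\zeta]\preceq L^2I$, so
\[
 0\le\ip\bS{\cS_h(\bS)}\le\ip{\bS_0}{\cS_h(\bS_0)}+2L^2\tr(\bS-\bS_0).
\]
Together with Lemma~\ref{lem:risk}, \eqref{eq:trunc} and \eqref{eq:surplus}, these inequalities yield
\[
 \ev\|h(\theta)-h(\bt)\|^2\le\ev\tr(W_0F^{-1})+\varepsilon p/2+o(p).
\]
By Lemma~\ref{lem:summary} and the boundedness of the matrices involved, the first term on the right equals $\ev\tr[\Gamma_h(\bt)\Gamma_f(\bt)^{-1}]+o(p)$. Recall that $\bt\in\Theta$, and that $\Gamma_f$ now includes the term $\gamma I\succeq\frac\eta2I$. This trace is therefore at most the supremum in the theorem. Choose $\omega$ so small that the $o(p)$ terms total at most $\varepsilon p/2$. The posterior mean of $h(\theta)$ is at least as accurate as $h(\bt)$, which completes the proof.
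\end{proof}

\section{Discussion}\label{sec:discussion}

For well-conditioned measurements and small rank, the minimax error is governed by a linear problem: least squares on the worst tangent space. Weak components, which are responsible for the difficulty of tuning, do not raise it. Several questions remain.

The most important is computational. Our proof shows that the oracle can be matched, but it gives no practical algorithm for a general $\cA$. The proof of Lemma~\ref{lem:master} uses only linear corrections of an estimate and of its score, which suggests looking for an iterative method whose coefficients are tuned by unbiased risk estimates.

A second question concerns the sampling of individual entries. Such operators annihilate some matrices of rank one, so they violate \eqref{eq:rip} and are not covered here. Theorem~\ref{thm:general} requires regularity only on a convex set of factors, and may still be useful under incoherence assumptions.

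Finally, Theorem~\ref{thm:main} holds when $K^{C_0}r/R$ is small, and Theorem~\ref{thm:converse} shows that it can fail when $Kr/R$ is large. We do not know whether $Kr/R\to0$ is enough, or how far the minimax risk can exceed the oracle risk beyond that range.

\begin{thebibliography}{99}
\small

\bibitem{BR} J.~K. Behne and G.~Reeves. Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. In \emph{AISTATS}, 2022. arXiv:2106.11950.

\bibitem{BSW} F.~Bunea, Y.~She and M.~H. Wegkamp. Optimal selection of reduced rank estimators of high-dimensional matrices. \emph{Ann. Statist.}, 39, 2011.

\bibitem{CP10} E.~J. Cand\`es and Y.~Plan. Matrix completion with noise. \emph{Proc. IEEE}, 98, 2010.

\bibitem{CP11} E.~J. Cand\`es and Y.~Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory}, 57, 2011. arXiv:1001.0339.

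\bibitem{CST} E.~J. Cand\`es, C.~A. Sing-Long and J.~D. Trzasko. Unbiased risk estimates for singular value thresholding and spectral estimators. \emph{IEEE Trans. Signal Process.}, 61, 2013. arXiv:1210.4139.

\bibitem{CFMY} Y.~Chen, J.~Fan, C.~Ma and Y.~Yan. Inference and uncertainty quantification for noisy matrix completion. \emph{Proc. Natl. Acad. Sci. USA}, 116, 2019.

\bibitem{DG} D.~Donoho and M.~Gavish. Minimax risk of matrix denoising by singular value thresholding. \emph{Ann. Statist.}, 42, 2014. arXiv:1304.2085.

\bibitem{Duncan} T.~E. Duncan. On the calculation of mutual information. \emph{SIAM J. Appl. Math.}, 19, 1970.

\bibitem{EAM} A.~El~Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory}, 68, 2022. arXiv:2109.00709.

\bibitem{Eldan} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 176, 2020. arXiv:1811.11530.

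\bibitem{GD} M.~Gavish and D.~L. Donoho. Optimal shrinkage of singular values. \emph{IEEE Trans. Inform. Theory}, 63, 2017.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 51, 2005.

\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields}, 173, 2019.

\bibitem{Liu} Y.-K. Liu. Universal low-rank matrix recovery from Pauli measurements. In \emph{Advances in Neural Information Processing Systems}, 2011.

\bibitem{Montanari} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications}, 19, 2008.

\bibitem{SENSE} K.~P. Pruessmann, M.~Weiger, M.~B. Scheidegger and P.~Boesiger. SENSE: sensitivity encoding for fast MRI. \emph{Magn. Reson. Med.}, 42, 1999.

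\bibitem{RFP} B.~Recht, M.~Fazel and P.~A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. \emph{SIAM Rev.}, 52, 2010.

\bibitem{Reeves} G.~Reeves. Information-theoretic limits for the matrix tensor product. arXiv:2005.11273, 2020.

\bibitem{RT} A.~Rohde and A.~B. Tsybakov. Estimation of high-dimensional low-rank matrices. \emph{Ann. Statist.}, 39, 2011.

\bibitem{SN} A.~A. Shabalin and A.~B. Nobel. Reconstruction of a low-rank matrix in the presence of Gaussian noise. \emph{J. Multivariate Anal.}, 118, 2013.

\bibitem{Stein} C.~M. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.}, 9, 1981.

\bibitem{TN} G.~Tang and A.~Nehorai. Lower bounds on the mean-squared error of low-rank matrix reconstruction. \emph{IEEE Trans. Signal Process.}, 59, 2011.

\bibitem{vdV} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

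\bibitem{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{XMZK} Y.~Xu, A.~Maillard, L.~Zdeborov\'a and F.~Krzakala. Fundamental limits of matrix sensing: exact asymptotics, universality, and applications. arXiv:2503.14121, 2025.

\bibitem{Zhang} R.~Y. Zhang. Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO. arXiv:2608.29018, 2026.

\end{thebibliography}

\end{document}
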